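# On Convex Drawings of 3-Connected Planar Graphs with Two Directions of Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight-line drawing of a graph is *$k$-monotone* if there are $k$ directions such that any two vertices are joined by a path that strictly increases in one of them. It has *width $\gamma$* if any two vertices are joined by a path whose edge vectors lie in a closed wedge of angle $\gamma$.

In 2017 Angelini showed that maximal planar graphs have planar 2-monotone drawings and that 3-connected planar graphs have planar 3-monotone drawings. Whether two directions suffice for all 3-connected planar graphs has remained open.

We prove that they do. Our drawings are moreover strictly convex and have width arbitrarily close to $\pi/2$. This is optimal: one direction does not suffice, convex drawings cannot always achieve width $\pi/2$, and planar drawings cannot always achieve any given smaller width.

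## 1 Introduction

A path in a graph drawing is easy to follow if it keeps advancing in one direction. Angelini et al. [3] turned this into a drawing convention. A path is *monotone* in a direction $d$ if each of its edge vectors has positive inner product with $d$. A straight-line drawing is *monotone* if any two vertices are joined by a path that is monotone in some direction.

The direction may depend on the pair of vertices, so a reader looking for a path must first guess it. Angelini [2] therefore studied *$k$-monotone* drawings, in which $k$ directions serve all pairs. A 1-monotone drawing yields a Hamiltonian path, hence 3-connected planar graphs need at least two directions in general [13]. Using Schnyder drawings, Angelini obtained planar drawings with two directions for maximal planar graphs, and with three for 3-connected planar graphs. This left the following question, which Katsanou and Wolff [15] recently listed as open.

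**Question 1.** *Does every 3-connected planar graph have a planar 2-monotone drawing?*

A second measure of quality is how much the paths deviate from their direction. A path has *width $\gamma$* if its edge vectors lie in a closed wedge of angle $\gamma$. A drawing has width $\gamma$ if any two vertices are joined by such a path [4]. Drawings of width $\pi/2$ are called *angle-monotone* [4, 9].

We answer Question 1 with drawings that are also narrow and *strictly convex*, that is, planar with every face bounded by a strictly convex polygon.

**Theorem 1.** *Let $d_1,d_2$ be orthogonal directions and let $0<\varepsilon<\pi/4$. Every 3-connected planar graph has a strictly convex drawing in which any two vertices are the ends of a path whose edge vectors all form an angle smaller than $\pi/4+\varepsilon$ with the same $d_i$. In particular, the drawing is 2-monotone and has width $\pi/2+2\varepsilon$.*

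By a linear transformation, any two non-parallel directions can be prescribed as the directions of monotonicity. Our second result shows that the bound on the width is sharp.

**Theorem 2.**

*(a) Some 3-connected cubic planar graph has no convex drawing of width $\pi/2$.*

*(b) For every $\gamma<\pi/2$, some 3-connected cubic planar graph has no planar drawing of width $\gamma$.*

The proof of Theorem 1 uses the idea with which Da Lozzo, D'Angelo, and Frati [7] constructed planar greedy drawings. They decompose the graph recursively, following Chen and Yu [5], and draw each part almost flat. Their induction guarantees that every vertex of a part reaches the two attachments of the part by paths with controlled slopes. It also guarantees that an attachment can be arbitrarily far away. A part can then be hidden in a tiny disk, and paths from different parts can be concatenated.

We apply this scheme to parts with three attachments, each drawn along two almost perpendicular flat legs. This calls for a different decomposition, which we obtain by the method of Thomassen's proof [20] of the existence of Tutte paths. The inductive statement is Theorem 3.

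**Related results.** Every 3-connected planar graph has a monotone drawing on a quadratic-size grid [14] and a planar strongly monotone drawing [10]. The number of directions needed for trees and outerplanar graphs is determined in [15].

Bonichon et al. [4] observed that Angelini's argument gives width $2\pi/3$ for maximal planar graphs. Planar 3-trees have planar angle-monotone drawings [17] and Halin graphs have convex ones [8]. By Theorem 2(a), the latter result does not extend to all 3-connected planar graphs. Combining almost vertical with almost horizontal edges is also the basis of the increasing-chord drawings of triangulations in [17], which need not be planar; see [1] for that convention.

## 2 Preliminaries

**Pieces and connectivity.** Graphs are simple, and contractions discard loops and parallel edges. For $D\subseteq V(G)$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$. We call $D$ a *piece* if $G[D]$ is connected, $|N(D)|=3$, and $D\cup N(D)\neq V(G)$. Let $G_D$ be obtained from $G[D\cup N(D)]$ by completing $N(D)$ to a triangle.

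**Lemma 1.** *Let $D$ be a piece of a 3-connected planar graph $G$.*

*(a) $G_D$ is 3-connected and has a plane embedding whose outer face is bounded by $N(D)$.*

*(b) If each vertex of $N(D)$ has at least two neighbors outside $D$, then contracting $D$ leaves a 3-connected graph.*

*Proof.* (a) After deleting two vertices, every remaining vertex of $D$ still has a path to what remains of the triangle. So $G_D$ is 3-connected. A component $D'\ne D$ of $G-N(D)$ is adjacent to all of $N(D)$. Keep only the edges with an end in $D\cup D'$, contract $D'$, and replace the resulting vertex of degree three by a facial triangle.

(b) Let $z$ be the contracted vertex and let $T$ be a cut of size at most two. Then $z\in T$, since otherwise $T$ is a cut of $G$. Put $T'=T\setminus\{z\}$. Some component $K$ of $G-D-T'$ contains at most one vertex of $N(D)$. The set $T'\cup(K\cap N(D))$ has size at most two and separates $K\setminus N(D)$ from $D$ in $G$. Hence $K$ is a single vertex of $N(D)$. Its neighbors outside $D$ lie in $T'$, a contradiction. ∎

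**Plane graphs and Tutte paths.** A vertex or an edge of a plane graph is *external* if it is incident to the outer face, and *internal* otherwise. In a 3-connected plane graph, every facial cycle is induced and its removal leaves a connected graph [21].

For external vertices $u,v$ of a 2-connected plane graph $G$, let $\tau_{uv}(G)$ be the clockwise path from $u$ to $v$ on the outer cycle. By planarity, any path from $u$ to $v$ visits those vertices of $\tau_{uv}(G)$ that it contains in their order on $\tau_{uv}(G)$. We call this the *order property*. It holds for the counterclockwise path as well.

**Lemma 2** (Thomassen [20]; see also [6]). *Let $u,v$ be distinct external vertices and $e$ an external edge of a 2-connected plane graph $G$. There is a path $P$ from $u$ to $v$ through $e$ such that every component of $G-V(P)$ has at most three neighbors on $P$, and at most two if it contains an external vertex.*

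**Lemma 3** (Thomas and Yu [19], Sanders [18]). *Any three external edges of a 2-connected plane graph $G$ lie on a cycle $Z$ such that every component of $G-V(Z)$ has at most three neighbors on $Z$.*

**Geometry.** All drawings are straight-line, and we identify vertices with their positions. Planarity will always be obtained from the following form of Tutte's theorem [21]; see Floater [11] and Gortler, Gotsman, and Thurston [12].

**Lemma 4.** *Let the external vertices of a 3-connected plane graph be placed, in order, at the corners of a strictly convex polygon. If every internal vertex is a convex combination of its neighbors with all coefficients positive, then the drawing is planar and strictly convex.*

A vertex is *surrounded* if it lies in the interior of the convex hull of its neighbors. Such a vertex satisfies the condition of Lemma 4. It stays surrounded under small perturbations, even if a neighbor is replaced by several nearby neighbors. Every internal vertex of a strictly convex drawing is surrounded.

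Fix $0<\varepsilon<\pi/4$. Let $R$ and $B$ be the sets of nonzero vectors with polar angle in $(-\varepsilon,\frac\pi2+\varepsilon)$ and in $(\frac\pi2-\varepsilon,\pi+\varepsilon)$, respectively. The four *wedges* $R,B,-R,-B$, in this cyclic order, cover all directions. We say that a vector points

$$\textit{right}\text{ if it is in }R\cap -B,\quad \textit{up}\text{ if in }R\cap B,\quad \textit{left}\text{ if in }{-R}\cap B,\quad \textit{down}\text{ if in }{-R}\cap -B.$$

These are open conditions. A *$W$-path* is a directed path whose edge vectors lie in the wedge $W$. A concatenation of $W$-paths is a $W$-path, since it is monotone along the bisector of $W$. Two vertices are *linked* if there is an $R$-path or a $B$-path from one of them to the other. For Theorem 1 we need a strictly convex drawing in which all pairs are linked.

## 3 Proof of Theorem 1

The induction runs over the following class, which contains the graphs $G_D$ by Lemma 1(a).

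**Definition 1.** A *rooted graph* is a tuple $(G,a,b,c)$, where $G$ is a 3-connected plane graph whose outer face is bounded by the triangle $abc$. Reflecting the embedding if necessary, we assume that $a,b,c$ appear clockwise.

We first contract pieces until little more than a path is left.

**Lemma 5.** *Every rooted graph has pairwise disjoint and non-adjacent pieces, made of internal vertices, whose contraction yields a 3-connected plane graph $S$ with the properties below. We call $S$ the* skeleton *and the contracted vertices* nodes.

- *5a: $S-c$ contains a path $P=(a=p_0,p_1,\dots,p_m=b)$, and there are indices $1\le k<h\le m$ such that $cp_k$ and $p_1p_h$ are edges.*
- *5b: Every vertex outside $V(P)\cup\{c\}$ is a node, called* lateral*. No vertex of $P$ is a node, except possibly $p_1$. In that case $k\ge2$ and the neighbors of $p_1$ are $p_0,p_2,p_h$.*
- *5c: The neighbors of a lateral node are one of the following:*
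  1. *three of $p_{k+1},\dots,p_m$, or $c$ and two of them;*
  2. *$a$ and two of $p_h,\dots,p_m$;*
  3. *three of $p_1,\dots,p_h$, where, if one is $p_h$, the other two are among $p_1,\dots,p_k$.*

*Proof.* Let $Q^+=(a,Q,c)$ be the path that bounds, together with $ac$, the internal face at $ac$. Then $Q$ is nonempty and avoids $b$. The graph $H=G-V(Q^+)$ is connected, and every vertex of $Q$ has a neighbor in $H$. Let $q$ be the last vertex of $Q$.

List the edges between $Q^+$ and $H$ as $e_1=ab,e_2,\dots,e_n=cb$, in the order in which they leave $Q^+$. Their ends in $H$ are external in $H$. Suppose that $D\subseteq V(H)\setminus\{b\}$ and that both $H[D]$ and $H-D$ are connected. Then the indices of the edges $e_t$ ending in $D$ form a possibly empty interval $I(D)$. Otherwise a cycle in $G[D\cup V(Q^+)]$ would separate a vertex of $H-D$ from $b$.

Let $e_\alpha$ be the first edge not incident to $a$, and $e_\beta$ the last edge not incident to $c$. They are incident to the first vertex of $Q$ and to $q$, respectively. Let $w$ and $w'$ be their respective ends in $H$. For a path $Y$ from $w'$ to $b$ in $H$, let $Z_Y$ be the cycle $(a,Q,Y)$. Its interior lies to its left and contains $e_2,\dots,e_{\beta-1}$.

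**A path in $H$.** Let $H_1,\dots,H_d$ be the blocks of $H$ traversed by the paths from $w'$ to $b$, where $H_t$ is entered at $u_{t-1}$ and left at $u_t$. Let $K$ be their union, or just $b$ if $w'=b$. Each $u_t$ is external in $H$, since the outer boundary walk of $H$ passes through $w'$ and $b$. Every component of $H-V(K)$ has exactly one neighbor in $K$. Let $w^*=w$ if $w\in K$. Otherwise let $w^*$ be the neighbor in $K$ of the component containing $w$.

Let $L$ be the concatenation of the paths $\tau_{u_{t-1}u_t}(H_t)$, where a block that is an edge contributes that edge. Each block lies to the right of $L$, so no vertex of $K$ is inside $Z_L$. Since $w$ is on $L$ or inside $Z_L$, we get $w^*\in L$. If $w^*\ne w'$, let $e$ be the edge of $L$ entering $w^*$.

Applying Lemma 2 in each block that is not an edge, we obtain a path $U$ from $w'$ to $b$ that contains $e$, if $e$ is defined. By the order property, $U$ also enters $w^*$ along $e$.

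Every component $D$ of $H-V(U)$ has at most three neighbors on $U$. It has at most two if $I(D)\ne\emptyset$, because it then either avoids $K$ or contains an external vertex of the block it meets. If $w\notin U$, the component $D_0$ containing $w$ has $w^*$ as its only neighbor on $U$.

For any other component $D$ we have $\alpha,\beta\notin I(D)$. If $\alpha<\beta$, a path that starts with $e_\alpha$ and ends at $w^*$, with inner vertices in $D_0$, splits the interior of $Z_U$ in two. If $\alpha=\beta$, then $w^*=w'$. This leaves three possibilities.

- $I(D)$ is empty or lies after $\beta$. Then $D$ has at most three neighbors in $G$, all in $V(U)\cup\{c\}$.
- $I(D)$ lies before $\alpha$. Then the neighbors of $D$ are $a$ and at most two vertices of $U$, none of which precedes $w^*$.
- $I(D)$ lies strictly between $\alpha$ and $\beta$. We call $D$ a *middle* component. Its neighbors lie on $Q$ and on the part of $U$ from $w'$ to $w^*$.

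If a middle component $D$ has two neighbors on $U$, then both strictly precede $w^*$. Indeed, the subpath of $U$ between them forms a cycle with a path through $D$. This cycle lies in one block and has its interior to the left of the subpath. So the subpath does not contain $e$, which has the outer face of its block on its left.

**Rerouting $Q$.** Let $D$ be a middle component with at least two neighbors on $Q$, and let $Q_D$ be the shortest subpath of $Q$ containing them. Since $I(D)$ is an interval, the inner vertices of $Q_D$ have no neighbors outside $D\cup V(Q_D)$. In particular, two such subpaths share at most an end.

Let $J$ consist of $Z_U$, $D$, and all edges with an end in $D$. Then $J$ is 2-connected and has outer cycle $Z_U$. The neighbors of $D$ on $U$ divide the part of $Z_U$ complementary to $Q_D$ into at most three paths, whose inner vertices have degree two in $J$. Apply Lemma 3 to $J$, prescribing an edge of each of these paths.

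The resulting cycle is $Z_U$ with $Q_D$ replaced by a path in $G[D\cup V(Q_D)]$ with the same ends. Each leftover component has at most three neighbors in $J$, hence in $G$. Those on $U$ are neighbors of $D$. Perform all these replacements in the path $(a,Q,U)$, and call the result $P'$.

**The pieces.** As pieces we take the leftover components, and all components of $H-V(U)$ other than $D_0$ that were not used for rerouting.

If $D_0$ exists, we take one more. Let $s\in Q$ be the end of the first edge $e_t$ after $I(D_0)$. Let $X$ consist of $D_0$ and the vertices of $Q$ preceding $s$. Then $X$ is connected and $N(X)\subseteq\{a,s,w^*\}$. No middle component has a neighbor on $Q$ before $s$.

Each of these sets has at most three neighbors and avoids $a,b,c,q$. By 3-connectivity, each is a piece.

Contract $X$ first. Lemma 1(b) applies, because each neighbor of $X$ has two neighbors outside $X$:

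- $a$ has $b$ and $c$;
- $s$ has its successor on $Q^+$ and a vertex of $H-D_0$;
- $w^*$ has its two neighbors on the path $(q,U,c)$.

Let $P$ be the image of $P'$. The neighbors of the remaining pieces lie on the cycle $P+ab$ or equal $c$, so Lemma 1(b) applies to each of them in turn. With $p_k=q$ and $p_h=w^*$, Properties 5a–5c follow from the description above. ∎

We call $(p_0,\dots,p_k)$ the *horizontal leg* and $(p_k,\dots,p_m)$ the *vertical leg*. The path $P$ and the edge $cp_k$ cut the triangle into three regions. The one bounded by $P+ab$ is *upper*, and the other two are *lower*. A lateral node is upper or lower according to its region.

Write the neighbors of a node $z$ as $p_i,p_j,p_l$ with $i<j<l$. If $z$ is adjacent to $c$, we call it a *$c$-node* and let $c$ play the role of $p_i$. Any other lateral node is *horizontal* if $l\le k$, *vertical* if $i\ge k$, and *straddling* otherwise. Straddling nodes are upper and $c$-nodes are lower.

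The *pockets* of a lateral node are the subpaths of $P$ from $p_i$ to $p_j$ and from $p_j$ to $p_l$. For a $c$-node, the first pocket is $(c,p_k,\dots,p_j)$. The three edges at a lateral node cut its region into three parts, and every other node of the region lies in one of them. This gives:

**(N)** *Let $z,z'$ be lateral nodes in the same region. If a pocket $\Pi$ of $z$ shares an edge with a pocket $\Pi'$ of $z'$, then all neighbors of $z'$ lie on $\Pi$, or all neighbors of $z$ lie on $\Pi'$.*

We now define a red and a blue digraph on $S$, whose directed paths will become $R$-paths and $B$-paths. Each node receives one of six types. The type fixes the only incoming and the only outgoing arc of the node in each color. It also names a *hinge* $b_z$ and a second neighbor $a_z$. The third neighbor is called $c_z$. The last three columns describe the drawing and are used later.

| Type | Red arcs | Blue arcs | $b_z$ | $a_z$ | $b_z-z$ | $z-a_z$ | $(W_z,W'_z)$ |
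|---|---|---|---|---|---|---|---|
| 1 | $p_j\to z\to p_l$ | $p_j\to z\to p_i$ | $p_j$ | $p_i$ | down | right | $(-B,-R)$ |
| 2 | $p_i\to z\to p_j$ | $p_j\to z\to p_l$ | $p_j$ | $p_l$ | right | down | $(-B,R)$ |
| 3 | $p_i\to z\to p_j$ | $p_i\to z\to p_l$ | $p_i$ | $p_j$ | down | left | $(-R,-B)$ |
| 4 | $p_j\to z\to p_l$ | $p_l\to z\to p_i$ | $p_l$ | $p_j$ | right | up | $(R,-B)$ |
| 5 | $p_i\to z\to p_j$ | $p_l\to z\to p_j$ | $p_j$ | $p_i$ | up | right | $(R,B)$ |
| 6 | $p_j\to z\to p_l$ | $p_i\to z\to p_j$ | $p_j$ | $p_l$ | left | down | $(-R,B)$ |

The arcs are added in four stages.

1. Add the red path $p_0\to\dots\to p_m$. Add the blue arc $c\to p_k$ and the blue paths $p_k\to\dots\to p_1$ and $p_k\to\dots\to p_m$.
2. Process the straddling nodes not adjacent to $a$ by increasing $l-i$, adding the arcs of each in turn.
   - If $j\le k$, assign Type 1 if there is already a blue path from $p_l$ to $p_i$, and Type 3 otherwise.
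   - If $j>k$, assign Type 2 if there is already a blue path from $p_i$ to $p_l$, and Type 4 otherwise.
3. Add the blue arc $p_1\to p_h$, if it is not present.
4. Assign Type 1 to the upper horizontal nodes and Type 2 to all remaining upper nodes. Assign Type 5 to the lower horizontal nodes and Type 6 to all remaining lower nodes.

If $p_1$ is a node, the arcs it has received are exactly those of Type 2, and we give it that type.

**Lemma 6.** *Both digraphs are acyclic. Every internal vertex of $S$ lies on a red path from $a$ to $b$ and on a blue path from $c$ to $b$. Any two vertices of $S-c$ are joined by a directed path of one color.*

*Proof.* The first two claims are immediate for red.

For blue, Stage 2 creates no cycle. For Types 3 and 4 this is ensured by the rule. For Types 1 and 2 the new arcs run parallel to a path from Stage 1. By 5c(3), no node of Stage 2 is entered in blue from any of $p_h,\dots,p_m$, so Stage 3 creates no cycle. The arcs of a node of Stage 4 run parallel to a path from Stage 1 or start at the source $c$.

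Each $p_t$ with $t\ge1$ is reached from $c$ and reaches $b$, through $p_1\to p_h$ if necessary. No blue arc is incident to $a$. Hence the lateral nodes also lie on blue paths from $c$ to $b$.

The *red pocket* of a lateral node is the pocket between its two red neighbors. We claim:

**(U)** *Every vertex other than $a$ of the red pocket of an upper node $z$ has a blue path to $z$.*

**(L)** *A lower node has a blue path to every vertex of its red pocket, and this pocket avoids $a$.*

Suppose first that the red pocket lies in one leg. Then an upper node is entered in blue from the end of the pocket farther from $p_k$. A lower node has its outgoing blue arc to the end nearer to $p_k$. This proves (L), and it proves (U) except for straddling nodes of Types 1 and 2.

If such a node is adjacent to $a$, then $j\ge h$, and (U) follows from the arc $p_1\to p_h$.

Let $z$ receive Type 1 in Stage 2. The blue path from $p_l$ to $p_i$ uses an earlier node. By (N), we have $j<k$, and all earlier nodes have their neighbors among $p_j,\dots,p_l$. So the path passes through $p_j$. Now $p_j,\dots,p_k$ reach $p_j$ along the horizontal leg, while $p_k,\dots,p_l$ reach it through $p_l$. This gives (U). For Type 2, the same argument shows that the blue path from $p_i$ to $p_l$ passes through $p_j$, and (U) follows likewise.

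Consider two vertices of $S-c$, and regard a vertex of $P$ as its own red pocket. If one red pocket ends no later than the other begins, there is a red path. Otherwise we are in one of the following cases.

- One vertex is an inner vertex of the red pocket of the other. Apply (U) or (L).
- One is a lower node, the other is an upper node, and their red pockets share an edge. Apply (L) and then (U) at a common vertex.
- Both are nodes of the same region and their red pockets share an edge. By (N), we may name them $z,z'$ so that all neighbors of $z'$ lie on the red pocket of $z$. If they are upper, follow the blue arc leaving $z'$ and apply (U) to $z$. If they are lower, apply (L) to $z$ and follow the blue arc entering $z'$.

Red pockets from different lower regions share no edge, so the list is complete. ∎

We can now state the technical core of the paper.

**Theorem 3.** *Let $(G,a,b,c)$ be a rooted graph and let $W,W'$ be consecutive wedges, in either order. Let $a,b,c$ be placed at the corners of a triangle containing a point $o$ in its interior, with $b-o\in W\cap W'$ and $o-a\in W\cap -W'$. For every $r>0$, the internal vertices of $G$ can be placed so that:*

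1. *each is at distance less than $r$ from $o$;*
2. *each is surrounded;*
3. *each lies on a $W$-path from $a$ to $b$ and on a $W'$-path from $c$ to $b$, and the inner vertices of both paths are internal; and*
4. *any two of them are linked by a path of internal vertices.*

Properties 2 and 4 will give convexity and monotonicity. Properties 1 and 3 are the counterparts of the distant attachment and of the paths to the attachments in [7]. They make the whole interior of $G$ behave like one vertex at $o$, traversed as $a,o,b$ in one color and as $c,o,b$ in the other.

We use induction on the number of internal vertices. No separate base case is needed, as the construction makes no recursive call when the skeleton has no nodes.

The symmetries of the square act transitively on ordered pairs of consecutive wedges and preserve being linked. Hence we may assume $(W,W')=(R,B)$. The unit vector $\mathbf u$ along $o-a$ then points right, and the unit vector $\mathbf v$ along $b-o$ points up. We use coordinates with origin $o$ and basis $\mathbf u,\mathbf v$. Thus $a$ is on the negative first axis and $b$ is on the positive second axis. The vertex $c$ has positive first and negative second coordinate, so $o-c\in B$.

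Take the skeleton $S$ and its two digraphs.

**Step 1: the legs.** Sort $p_1,\dots,p_m$ according to a topological order of the blue digraph. The order starts with $p_k$ and ends with $b$. Put $p_k$ at $o$. Going backwards through the order, put every other internal $p_t$ on the open segment $oa$ if $t<k$, and on the open segment $ob$ if $t>k$. Choose its distance from $o$ smaller than $r$ and much smaller than the distances of all vertices later in the order.

Each leg is then drawn in its correct order. Further, for $1\le i<k<l$, the vector $p_l-p_i$ points up if $p_i$ precedes $p_l$, and $p_i-p_l$ points left otherwise. In particular, $p_h-p_1$ points up. This also holds when $k=1$.

**Step 2: straddling nodes and $c$-nodes.** The neighbors of such a node $z$ span a non-degenerate triangle. Choose a ray from the hinge into the interior of this triangle as follows.

- For Types 1, 2, and 6, take direction $\mathbf v$, $-\mathbf u$, and $\mathbf u$, respectively. These rays enter the triangle because $j<k$ for Type 1, $j>k$ for Type 2, and $c$ lies in the fourth quadrant.
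- For Type 3, $p_i$ precedes $p_l$, so $p_l-p_i$ points up. Take a nearby direction that enters the triangle.
- For Type 4, $p_l$ precedes $p_i$, so $p_i-p_l$ points left. Again take a nearby direction that enters the triangle.

Put $z$ on the ray, close to the hinge. Then $z$ is surrounded and lies on neither axis. As $a_z$ and $b_z$ belong to a common leg, the vectors $b_z-z$ and $z-a_z$ point as in the table.

**Step 3: opening the legs.** Put each horizontal or vertical node temporarily at its hinge. We perturb the legs by a Tutte-type system that keeps one coordinate fixed, a device also used in [16].

Let $M$ consist of $p_1,\dots,p_{k-1}$ and the horizontal nodes. For $x\in M$, let $A(x)$ be the set of its neighbors on the first axis. Then $A(x)\subseteq M\cup\{a,p_k\}$, and $A(x)$ has points strictly on both sides of $x$. Choose positive weights $\omega_{xy}$ with sum 1 such that $x=\sum_{y\in A(x)}\omega_{xy}\,y$.

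Let $\sigma(x)=0$ if $x$ has no neighbor outside $A(x)$. Otherwise pick such a neighbor $x'$, and let $\sigma(x)=\pm1$ be the sign of its second coordinate. By the maximum principle, the system

$$g(x)-\sum_{y\in A(x)}\omega_{xy}\,g(y)=\sigma(x)\quad(x\in M),\qquad g(a)=g(p_k)=0$$

has a unique solution. Move every $x\in M$ by $\lambda g(x)\mathbf v$, where $\lambda>0$. At the same time, treat $p_{k+1},\dots,p_{m-1}$ and the vertical nodes in the same way, with the two axes exchanged.

**Lemma 7.** *For sufficiently small $\lambda$, the drawing of $S$ is strictly convex and its internal vertices are at distance less than $r$ from $o$. For every node $z$, the vectors $b_z-z$ and $z-a_z$ point as in the table. Every red arc between non-nodes lies in $R$, and every such blue arc lies in $B$.*

*Proof.* After the move, each $x\in M$ satisfies

$$\sum_{y\in A(x)}\omega_{xy}(y-x)=-\lambda\sigma(x)\mathbf v.$$

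If $\sigma(x)=0$, this is the condition of Lemma 4. Otherwise, the convex cone generated by the edge vectors at $x$ contains $-\sigma(x)\mathbf v$. It also contains three vectors that tend to $\mathbf u$, to $-\mathbf u$, and to the original $x'-x$ as $\lambda\to0$. These four vectors positively span the plane for small $\lambda$, so $x$ is surrounded.

The same argument applies on the vertical leg. The vertex $p_k$ is surrounded by $p_{k-1},p_{k+1},c$, and the nodes of Step 2 stay surrounded. So Lemma 4 applies. The drawing realizes the embedding of $S$, since $S$ is 3-connected and $a,b,c$ appear clockwise.

For a horizontal node $z$, the vector $z-b_z$ is a multiple of $\mathbf v$, and it is nonzero by planarity. The upper region lies to the left of $P$, whose two edges at $b_z$ have directions close to $\mathbf u$. Hence the multiple is positive for Type 1 and negative for Type 5. Similarly, for a vertical node, $z-b_z$ is a negative multiple of $\mathbf u$ for Type 2 and a positive one for Type 6.

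All remaining assertions, including those on $p_1$ if it is a node, are open conditions that hold at $\lambda=0$. ∎

**Step 4: expanding the nodes.** Let $z$ be the node obtained from a piece $D$. By Lemma 7, $z$ lies in the interior of the triangle $a_zb_zc_z$. By the table, $b_z-z\in W_z\cap W'_z$ and $z-a_z\in W_z\cap -W'_z$. The graph $G_D$ has fewer internal vertices than $G$, because $p_k\notin D$.

Apply induction to $(G_D,a_z,b_z,c_z)$ with wedges $W_z,W'_z$, point $z$, and a small radius $r'$. Since nodes are pairwise non-adjacent, this can be done independently for all of them.

**Lemma 8.** *For sufficiently small $r'$, the resulting placement satisfies Properties 1–4 of Theorem 3.*

*Proof.* Property 1 is clear. The vertices in pieces are surrounded by induction. Any other internal vertex was surrounded in $S$, and each adjacent node has been replaced by at least one neighbor within distance $r'$ of it. This gives Property 2.

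Let $x$ be a vertex of the piece of a node $z$. By induction, $x$ lies on a $W_z$-path from $a_z$ to $b_z$ and on a $W'_z$-path from $c_z$ to $b_z$. Both use only edges of $G$. Reverse such a path if its wedge is $-R$ or $-B$. In every row of the table, this yields an $R$-path through $x$ from the red in-neighbor of $z$ to its red out-neighbor. It also yields a $B$-path through $x$ from the blue in-neighbor of $z$ to its blue out-neighbor.

Together with Lemma 7, this shows that every red path of $S$ lifts to an $R$-path of $G$, and every blue path to a $B$-path. For each node on the path, we may prescribe a vertex of its piece at which the lift passes, starts, or ends.

Property 3 now follows from Lemma 6, since $c$ has no red arc and $a$ has no blue arc. Property 4 follows by induction for two vertices of the same piece, and from Lemma 6 otherwise. The path is internal because no arc enters $a$ or $c$, and none leaves $b$. ∎

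Theorem 3 is proved, and we derive Theorem 1 from it. Let $G$ be a 3-connected planar graph.

Suppose first that $G$ has a triangular face. Make it the outer face and apply Theorem 3, with any admissible placement of $a,b,c,o$. The drawing is strictly convex by Property 2 and Lemma 4. Pairs containing an internal vertex are linked by Properties 3 and 4. Two external vertices are linked by the edge between them.

Otherwise, by Euler's formula, we can choose an outer face with four or five vertices. Cover its vertices by three of its edges, and call one of them $ab$. Lemma 3 gives a cycle $Z$ through these edges. The components of $G-V(Z)$ are pieces, and by Lemma 1(b) contracting them gives a 3-connected graph $S$.

We treat $P=Z-ab=(a=p_0,\dots,p_m=b)$ as a single horizontal leg. Put $p_t$ at $(t,0)$ and each node at its middle neighbor. Perform Step 3 on all internal vertices of $S$, with $\mathbf v=(0,1)$, with $\sigma=0$, and with boundary values $g(p_t)=t(t-m)$ at the external vertices. By the order property, the outer cycle becomes a strictly convex polygon. By Lemma 4, the drawing of $S$ is strictly convex.

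Give Type 1 to the nodes inside $Z$ and Type 5 to the others. Direct $P$ forwards in red and backwards in blue. For small $\lambda$, the directions are as required, by the argument of Lemma 7. Statements (N), (U), and (L) hold for the two sides of $Z$, now with $a$ treated like any other vertex of $P$. So the case analysis of Lemma 6 joins any two vertices of $S$ by a path of one color.

Finally, expand the nodes as in Step 4, using Theorem 3. As in Lemma 8, all pairs are linked and all internal vertices are surrounded. Lemma 4 completes the proof of Theorem 1. ∎

## 4 Proof of Theorem 2

We show that a narrow drawing forces a large subgraph to be covered by two paths.

For a vertex $v$ of a bounded face $f$ of a planar drawing, let $\theta(v,f)$ be $\pi$ minus the angle of $f$ at $v$. These values sum to $2\pi$ around a face, and to $\pi$ around an internal vertex of degree three.

**Lemma 9.** *Consider a planar drawing of width $\gamma\le\pi/2$ and a bounded face $f$ whose boundary is a cycle of length $2n\ge6$. Then $f$ has four consecutive vertices whose values $\theta(\cdot,f)$ sum to at least $2\pi-\gamma$.*

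*Proof.* Number the vertices $v_i$ counterclockwise modulo $2n$, and put $\theta_i=\theta(v_i,f)$. Call $(i,j)$ *light* if $\theta_{i+1}+\dots+\theta_{j-1}\le\gamma$.

We first show that, for $i\ne j$, one of $(i,j)$ and $(j,i)$ is light. Join $v_i$ and $v_j$ by a path $Y$ of width $\gamma$, and by a simple polygonal curve $C$ through the interior of $f$. Exchanging $i$ and $j$ if necessary, the counterclockwise traversal of the simple polygon $Y\cup C$ follows $Y$ from $v_i$ to $v_j$.

Let $A=(v_i,v_{i+1},\dots,v_j)$. Then $A\cup C$ is also a counterclockwise simple polygon. Since $Y$ does not enter $f$, the interior angles of $Y\cup C$ at $v_i$ and $v_j$ are at least those of $A\cup C$. Both polygons turn by $2\pi$ in total. Hence the signed turn along $A$ is at most the signed turn along $Y$, which is at most $\gamma$.

In particular, some pair $(i,i+n)$ is light. Not all of these pairs are, since the corresponding sums have average $\pi(n-1)/n>\pi/2$. Choose $i$ such that $(i,i+n)$ is light and $(i+1,i+n+1)$ is not, and put $j=i+n$. Then $(j+1,i+1)$ is light, whence $\theta_j+\theta_{j+1}\ge2\pi-2\gamma>\gamma$. So $(j-1,j+2)$ is not light, and $(j+2,j-1)$ is. The vertices $v_{j-1},\dots,v_{j+2}$ are as required. ∎

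**Lemma 10.** *Let $\rho>0$. In a planar drawing of width $\pi/2$, the vertices having an angle larger than $\pi+\rho$ can be covered by $\lceil2\pi/\rho\rceil$ paths.*

*Proof.* For such a vertex, the directions having positive inner product with all its edge vectors form an arc longer than $\rho$. This arc contains one of $\lceil2\pi/\rho\rceil$ fixed, equally spaced directions. Assign the vertex to that direction.

Consider the vertices assigned to one direction, say $(0,1)$. A path of width $\pi/2$ between two of them starts with a rising edge and ends with a falling one. Its wedge therefore has a horizontal direction in its interior, so the path is strictly $x$-monotone. Sort the vertices by $x$-coordinate and concatenate the paths between consecutive ones. ∎

**The graph.** For (a), put $\gamma=\pi/2$, $\rho=0$, and $\nu=1$. For (b), put $\rho=(\pi-2\gamma)/30$ and $\nu=\lceil2\pi/\rho\rceil+1$.

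Grünbaum and Motzkin [13] proved that, for every $\delta>0$, there is a 3-connected cubic planar graph in which every path contains less than a fraction $\delta$ of the vertices. Let $K_0$ and $K_1$ be such graphs for $\delta=1/3$ and $\delta=1/(2\nu)$, respectively.

Let $F$ be $K_0$ minus a vertex, embedded with its three vertices of degree two on the outer face. Two paths cannot cover $F$. Replace each vertex of $K_1$ by a copy of $F$ to obtain $K$. In $K$, replace every vertex by a triangle, and then do so once more, to obtain $G$. These operations preserve being cubic, planar, and 3-connected.

Each vertex $x$ of $K$ becomes a set $T_x$ of nine vertices, which encloses four faces. Each face $f$ of $K$ becomes a face of $G$, also called $f$, with four consecutive vertices from $T_x$ for every $x$ on its boundary.

**An almost convex copy.** Suppose that $G$ has a planar drawing of width $\gamma$, which is convex in case (a). There are $\nu$ paths covering all external vertices and all vertices with an angle larger than $\pi+\rho$. In case (b), this uses Lemma 10.

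A path of $G$ projects to a trail of the cubic graph $K_1$, and this trail becomes a path once its first and last entries are removed. So a path of $G$ meets fewer than $|V(K_1)|/(2\nu)+2<|V(K_1)|/\nu$ copies of $F$. Hence some copy, which we simply call $F$, is missed by all $\nu$ paths.

For $x\in F$ and a face $f$ of $K$ at $x$, let $\Theta(x,f)$ be the sum of $\theta(v,f)$ over the four vertices $v\in T_x$ on $f$. The three values at $x$ sum to $9\pi-4\cdot2\pi=\pi$. Each is at least $-4\rho$, and hence at most $\pi+8\rho$.

In case (a), each is strictly smaller than $\pi$. Otherwise the vertex of $T_x$ incident to the other two faces would have two angles equal to $\pi$.

**A spanning tree with three leaves.** By Lemma 9, each internal face $f$ of $F$ has an edge $xy$ with

$$\Theta(x,f)+\Theta(y,f)\ge2\pi-\gamma-4\rho.$$

Choose one such edge for each $f$. Both terms exceed $\pi/2+2\rho$. In case (a), this follows from the strict bound above. In case (b), both are at least $\pi-\gamma-12\rho=\pi/2+3\rho$.

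At most one of the three values at a vertex can exceed $\pi/2+2\rho$. So the edges chosen for distinct faces are vertex-disjoint. Let $F'$ be $F$ without the chosen edges. If $F$ has $n$ vertices, it has $(3n-3)/2$ edges and $(n-1)/2$ internal faces. Thus $F'$ has $n-1$ edges.

Suppose that $F'$ has a cycle $C$. In the embedding of $F$, let $n_1$ vertices lie inside $C$, and let $n_2$ vertices of $C$ have an edge inside $C$. By Euler's formula, $C$ encloses $(n_1+n_2)/2+1$ faces. Their chosen edges lie inside $C$ and have $n_1+n_2+2$ distinct ends, which is impossible.

Therefore $F'$ is a spanning tree of $F$. Only the three vertices of degree two in $F$ can be its leaves. So two paths cover $F$, and this contradiction proves Theorem 2. ∎

## 5 Conclusions

Two directions of monotonicity suffice for every 3-connected planar graph, even with strictly convex faces. Moreover, all these graphs have convex drawings of width $\gamma$ if and only if $\gamma>\pi/2$.

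For planar drawings that need not be convex, our results decide every width except $\pi/2$ itself, which we leave open. Our construction also separates scales repeatedly, and we prove no bound on its area. It would be interesting to know whether planar 2-monotone drawings of 3-connected planar graphs always fit on a grid of polynomial size.
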